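\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\tro}{\operatorname{tr}_\omega}
\newcommand{\db}{\bar\partial_b}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hn}{\mathcal H_\nu}

\begin{document}

\title[Weyl laws and Dixmier traces for Sobolev symbols]
{Toeplitz and Hankel operators with Sobolev symbols: Weyl laws and Dixmier traces on strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Toeplitz operators, Hankel operators, Dixmier trace, Weyl law, weak Schatten classes, Folland--Stein spaces}

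\begin{abstract}
We find the spectral asymptotics and the Dixmier trace of products of commutators of Toeplitz operators on the Hardy and weighted Bergman spaces of a strictly pseudoconvex domain in $\mathbb C^d$, $d\ge2$. The two symbols in each commutator need only have complex tangential derivatives in $L^p$ and $L^q$, in the sharp range $1/p+1/q\le1/d$. For Hankel operators we prove a Weyl law for every square integrable symbol (harmonic, in the Bergman case), with both sides allowed to be infinite. This extends the formulas of Engli\v s--Guo--Zhang, which were known for smooth and for Lipschitz symbols.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much regularity of the symbols is needed in the Dixmier trace formulas for Toeplitz and Hankel operators in several complex variables. We first recall these formulas. On the unit ball of $\mathbb C^d$, $d\ge2$, the commutator of two Toeplitz operators with smooth symbols lies in the weak Schatten class $\cL^{d,\infty}$, but in general not in $\cL^d$. Helton and Howe \cite{HH} obtained a trace formula by anti-symmetrizing $2d$ Toeplitz operators. Engli\v s, Guo and Zhang \cite{EGZ} showed that no anti-symmetrization is needed if one uses the Dixmier trace. For smooth symbols, on the Hardy and weighted Bergman spaces, they proved
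\begin{equation}\label{eq:EGZ}
\tro [T_{f_1},T_{g_1}]\cdots[T_{f_d},T_{g_d}]=\int_S\{f_1,g_1\}\cdots\{f_d,g_d\}\,d\tau .
\end{equation}
Here $S$ is the boundary, $\{\cdot,\cdot\}$ is the boundary Poisson bracket, and $\tau$ is a multiple of the contact volume. They deduced a formula for $\tro|H_{\bar f}|^{2d}$ when $f$ is holomorphic near the closed ball. Engli\v s and Zhang \cite{EZ} treated strictly pseudoconvex domains, and Gimperlein and Goffeng \cite{GG} passed from smooth to Lipschitz symbols. On the Bergman space of the disk the exact condition is known: for holomorphic $f$, the operator $H_{\bar f}$ is in the Macaev class if and only if $f'\in H^1$ \cite{ER}.

We work on any smoothly bounded strictly pseudoconvex domain and prove two theorems. The first, Theorem~\ref{thm:main}, says that \eqref{eq:EGZ} holds whenever
\[
f_j\in W_b^{1,p_j},\qquad g_j\in W_b^{1,q_j},\qquad \frac1{p_j}+\frac1{q_j}\le\frac1d .
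\]
Here $W_b^{1,p}$ is the space of functions on $S$ whose complex tangential derivatives are in $L^p$. In the Bergman case the symbols are extended to the interior as in Definition~\ref{def:W}. The range of exponents is sharp (Proposition~\ref{prop:sharp}), and it includes unbounded symbols. The trace formula comes with a Weyl law for the singular values of the product of any number $m$ of commutators,
\[
\lim_{n\to\infty}n\,s_n\Big(\prod_{j=1}^m[T_{f_j},T_{g_j}]\Big)^{d/m}
=\int_S\prod_{j=1}^m|\{f_j,g_j\}|^{d/m}\,d\tau .
\]

The second, Theorem~\ref{thm:hankel}, assumes no boundary regularity at all. For \emph{every} $f\in L^2(S)$ in the Hardy case, and every square integrable harmonic $f$ in the Bergman case,
\begin{equation}\label{eq:weyl}
\lim_{n\to\infty}n\,s_n(H_f)^{2d}=\int_S|\db f|^{2d}\,d\tau ,
\end{equation}
where the right side is $+\infty$ unless the distribution $\db f$ is in $L^{2d}$. Thus $|H_f|^{2d}$ is in the Macaev class exactly when $\db f\in L^{2d}$, and it is then automatically measurable. For the sphere, Fang and Xia \cite{FX} proved that $s_1+\dots+s_n\ge cn^{1-1/(2d)}$ for every nonzero bounded Hankel operator. Formula \eqref{eq:weyl} gives the exact form of this bound. For general non-harmonic symbols on Bergman spaces \eqref{eq:weyl} is false (Example~\ref{ex}).

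There is a large related literature on commutators $[f,T]$ with singular integrals. In $\mathbb R^n$ the critical weak Schatten class corresponds to a Sobolev space \cite{CST,Fr}, and the Weyl law for Sobolev symbols is due to Frank, Sukochev and Zanin \cite{FSZ}. Riesz transforms on Heisenberg groups are treated in \cite{FLMSZ}. Hyt\"onen proved the Sobolev characterization on metric spaces \cite{Hy1}, and recently obtained rough spectral asymptotics for general singular integrals \cite{Hy2}. For the Szeg\H o projection $P$, results of this kind estimate $[f,P]$, that is, the pair $H_f,H_{\bar f}$, up to constants. In particular our upper bound is of a known type when $p=q=2d$ in the Hardy case. What is new here is the exact asymptotics for these symbols, the full range of exponents, and the converse for a single Hankel operator, which sees its symbol only modulo holomorphic functions.

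The passage from smooth to rough symbols follows the method of Birman and Solomyak \cite{BS}, as in \cite{FSZ}. The estimate it requires is proved by Cwikel's splitting into a bounded and a Hilbert--Schmidt part \cite{Cw}, combined with Hedberg's maximal function argument \cite{He}. This estimate allows an arbitrary weight, which is how we reach unequal exponents. The converse uses a boundary version of Luecking's local distance to the holomorphic functions \cite{Lu} and a stopping time argument, followed by a count of balls in the spirit of \cite{Fr}.

\section{Toeplitz operators on Hardy and Bergman spaces and their boundary calculus}

Let $\Omega\subset\mathbb C^d$, $d\ge2$, be a bounded strictly pseudoconvex domain with $C^\infty$ boundary $S$, and let $\rho$ be a smooth defining function, positive in $\Omega$. Surface measure on $S$ is written $d\zeta$ or $|\cdot|$. Fix $\nu\ge d$. If $\nu>d$ let $d\mu=\rho^{\nu-d-1}dm$, where $m$ is Lebesgue measure on $\Omega$. If $\nu=d$ let $\mu$ be surface measure. Let $\Hn\subset L^2(\mu)$ be the corresponding Bergman or Hardy space, with projection $P$ and reproducing kernel $K$.

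For $f\in L^2(\mu)$ we put $T_fu=P(fu)$ and $H_fu=fu-P(fu)$ on the dense subspace $H^\infty$ of bounded holomorphic functions. By $H_g^*H_f$ and $[T_f,T_g]$ we mean the forms
\[
\langle H_fu,H_gv\rangle\quad\text{and}\quad
\langle T_gu,T_{\bar f}v\rangle-\langle T_fu,T_{\bar g}v\rangle,\qquad u,v\in H^\infty .
\]
A bounded form is identified with its operator. We have
\begin{equation}\label{eq:comm}
[T_f,T_g]=H_{\bar g}^*H_f-H_{\bar f}^*H_g .
\end{equation}

For a bounded operator $X$, let $s_n(X)$ be its distance to the operators of rank less than $n$. For unbounded $X$ put $s_n(X)=\infty$. For $p>0$, the class $\cL^{p,\infty}$ is defined by $\|X\|_{p,\infty}=\sup_n n^{1/p}s_n(X)<\infty$. The Macaev class, on which the Dixmier traces $\tro$ are defined, is given by $\sum_{n\le N}s_n=O(\log N)$. We only use that $\tro$ is linear, and that $\tro X=\lim n\,s_n(X)$ if $X\ge0$ and this limit exists and is finite.

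Let $Z_1,\dots,Z_{d-1}$ be a local frame of $T^{1,0}S$, orthonormal for the Levi form with matrix $(-\partial_j\bar\partial_k\rho)$. Put
\[
\langle\db f,\db g\rangle=\sum_j\bar Z_jf\,\overline{\bar Z_jg},\qquad
\{f,g\}=\sum_j(\bar Z_jf\,Z_jg-Z_jf\,\bar Z_jg),
\]
\[
\theta=\frac1{2i}(\bar\partial\rho-\partial\rho)\big|_S,\qquad
d\tau=\frac{|\theta\wedge(d\theta)^{d-1}|}{d!\,(2\pi)^d}.
\]
On the ball, with $\rho=1-|z|^2$, the measure $\tau$ is $1/d!$ times normalized surface measure.\footnote{In the first arXiv version of \cite{EGZ} the factor $1/d!$ is absent and the bracket has the opposite sign. Our normalization can be checked on $\sum_j[T_{\bar z_j},T_{z_j}]$, whose eigenvalue on the homogeneous polynomials of degree $k$ is asymptotic to $(d-1)/k$.}
The space $W_b^{1,p}$ consists of those $f\in L^p(S)$ for which $\nabla_bf=(Z_jf,\bar Z_jf)_j$ is in $L^p$. Smooth functions are dense in it if $p<\infty$.

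Let $\delta$ be the Carnot--Carath\'eodory distance on $S$, with balls $B(\zeta,r)$. By \cite{NSW}, $|B(\zeta,r)|\asymp\min(r,1)^{2d}$ and
\[
\delta(\zeta,\eta)^2\asymp|\eta-\zeta|^2+|\Lambda_\zeta(\eta)|,\qquad
\Lambda_\zeta(\eta)=\sum_j\partial_j\rho(\zeta)(\eta_j-\zeta_j).
\]
Fix a smooth cut-off $0\le\chi\le1$ on $\mathbb R$, equal to $1$ near $0$ and with small support. For $r\le1$ put
\[
\phi_{\zeta,r}(\eta)=\chi(|\eta-\zeta|^2/r^2)\,\chi(|\Lambda_\zeta(\eta)|^2/r^4).
\]
This function is supported in $B(\zeta,r)$ and equals $1$ on $B(\zeta,c_1r)$, for a fixed $c_1>0$. Let $\nabla^j$ denote $j$-fold derivatives along a fixed finite family of vector fields spanning $TS$. If $\bar Z$ is a smooth section of $T^{0,1}S$, then $\bar Z\Lambda_\zeta$ and $\bar Z\bar\Lambda_\zeta$ vanish at $\zeta$. Hence
\begin{equation}\label{eq:bump}
|\nabla^j\phi_{\zeta,r}|\le C_jr^{-2j},\qquad|\nabla^j\bar Z\phi_{\zeta,r}|\le C_jr^{-2j-1}.
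\end{equation}

For $z\in\overline\Omega$ let $y(z)$ be the Euclidean distance to $S$, and let $z'$ be a nearest point of $S$ (it is unique almost everywhere). Put
\begin{gather*}
D(z,w)=y(z)^{1/2}+y(w)^{1/2}+\delta(z',w'),\\
Q(\zeta,r)=\{z\in\overline\Omega:\ y(z)<r^2,\ \delta(z',\zeta)<r\}.
\end{gather*}
Then $|z-w|\le CD(z,w)$ and $\mu(Q(\zeta,r))\asymp\min(r,1)^{2\nu}$. For $\nu>d$ and $\Phi\ge0$, the area formula gives
\begin{equation}\label{eq:area}
\int_\Omega\Phi(z',y(z))\,d\mu(z)\le C\int_S\int_0^\infty\Phi(\zeta,y)\,y^{\nu-d-1}\,dy\,d\zeta .
\end{equation}
Let $M$ be the uncentered maximal operator for $\mu$ and the boxes $Q(\zeta,r)$, and put $M_\gamma u=(M|u|^\gamma)^{1/\gamma}$. Let $M_\gamma^b$ be the analogue on $S$ for the balls $B(\zeta,r)$. By the Vitali argument, both are bounded on $L^p$ for $p>\gamma$.

We shall use the following known results.

\smallskip\noindent
(A) The kernel $K$ is smooth on $\overline\Omega\times\overline\Omega$ off the boundary diagonal, and $|K(z,w)|\le CD(z,w)^{-2\nu}$ \cite{BMS,E}.

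\smallskip\noindent
(B) For each $\zeta\in S$ there is a function $\psi_\zeta$, holomorphic near $\overline\Omega$, with $\operatorname{Re}\psi_\zeta\ge0$ and $|\psi_\zeta(z)|\asymp D(z,\zeta)^2$ on $\overline\Omega$, uniformly in $\zeta$. (Pull back the affine support functions under Forn\ae ss' embedding into a strictly convex domain \cite{Fo}.)

\smallskip\noindent
(C) Let $\gamma=6d/(2d+3)$, so that $\gamma<d$. If $f\in W_b^{1,d}$, then for almost every $\zeta$ and all $r>0$,
\[
\Big(r^{-2d}\int_{B(\zeta,r)}|f(\eta)-f(\zeta)|^3d\eta\Big)^{1/3}\le Cr\,M^b_\gamma(\nabla_bf)(\zeta).
\]
This is the Sobolev--Poincar\'e inequality \cite{J,HK} with $\frac13=\frac1\gamma-\frac1{2d}$, summed over the balls $B(\zeta,2^{-j}r)$.

\smallskip\noindent
(D) Let $\cP$ be the Poisson operator of the Euclidean Laplacian. For $\nu>d$ it is an isomorphism from the $L^2$ Sobolev space of order $(d-\nu)/2$ on $S$ onto the space of harmonic functions in $L^2(\mu)$; see \cite{E} and \cite[Section~2]{EFI}. We write $f^b$ for the boundary distribution of such a function $f$, and $f^b=f$ if $\nu=d$. If $f\in\Hn$ then $\db f^b=0$.

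\smallskip\noindent
(E) The Szeg\H o projection $\Pi$ is bounded on the $L^2$ Sobolev spaces of all real orders, and $\cP\Pi u$ is holomorphic. If $u$ is a distribution with $\db u\in L^p$, $1<p<\infty$, then $\|u-\Pi u\|_{W_b^{1,p}}\le C\|\db u\|_p$. See \cite{FS,BG}, and \cite{Ko,Ch} for $d=2$.

\smallskip
Finally, we need the generalized Toeplitz operators of Boutet de Monvel and Guillemin \cite{BMG}; see also \cite{EZ}. For $\nu>d$ they are carried over to $\Hn$ by the unitary map of \cite[Section~2.2]{EFI}. Let $\cT_m$, $m=0,1,\dots$, be the space of those of order at most $-m$. For $X\in\cT_m$ let $\sigma_m(X)\in C^\infty(S)$ be the symbol of order $-m$ evaluated at $\theta$.

\smallskip\noindent
(T1) We have $\cT_m^*=\cT_m$, $\cT_m\cT_l\subset\cT_{m+l}$, and $\cT_m\subset\cL^{d/m,\infty}$ for $m\ge1$. Symbols respect sums, products and adjoints, and $\ker\sigma_m=\cT_{m+1}$.

\smallskip\noindent
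(T2) If $f,g\in C^\infty(\overline\Omega)$, then $T_f\in\cT_0$ with symbol $f|_S$, and $[T_f,T_g]\in\cT_1$ with symbol $\{f,g\}$.

\smallskip\noindent
(T3) For each strictly positive $a\in C^\infty(S)$ there is a positive operator $Y_a\in\cT_1$ with symbol $a$ such that $n\,s_n(Y_a)^d\to\int_Sa^d\,d\tau$. This is the Weyl law of \cite[\S13]{BMG} for the first order operator $Y_a^{-1}$.

\section{Weak Schatten--von Neumann properties of Hankel operators}

\begin{lemma}\label{lem:kernel}
Let $0<a<d$, $p=2d/a$, $\beta>2$ and $0\le G\in L^p(S)$. Let $k$ be a measurable kernel with $|k|\le\kappa D^{-2\nu}$, where
\begin{equation}\label{eq:maj}
\Big(r^{-2\nu}\int_{D(z,w)\le r}\kappa(z,w)^\beta\,d\mu(w)\Big)^{1/\beta}\le r^aG(z')
\end{equation}
for almost every $z$ and all $r>0$. Then the integral operator $k$ on $L^2(\mu)$ satisfies $\|k\|_{p,\infty}\le C\|G\|_p$.
\end{lemma}

\begin{proof}
We may assume $G>0$. Fix $z$ and let $A_r=\{w:r/2<D(z,w)\le r\}$. If $A_r$ is not empty, then $r^2\ge y(z)$, and $Q(z',2r)$ contains both $A_r$ and $z$. With $\beta'=\beta/(\beta-1)<2$, H\"older's inequality gives
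\begin{align}
\int_{A_r}|k(z,w)u(w)|\,d\mu(w)&\le Cr^aG(z')\,M_{\beta'}u(z),\label{eq:ann1}\\
\int_{A_r}|k(z,w)|^2\,d\mu(w)&\le Cr^{2a-2\nu}G(z')^2.\label{eq:ann2}
\end{align}
Given $t>0$, put $R=(t/G)^{1/a}$. Write $k=k_1+k_2$, where $k_1$ is the part of $k$ on which $D(z,w)\le R(z')$. Summing \eqref{eq:ann1} over $r=2^{-j}R(z')$, $j\ge0$, we get $|k_1u|\le Ct\,M_{\beta'}u$. Hence $\|k_1\|\le Ct$. Summing \eqref{eq:ann2} over $r=2^jR(z')$, $j\ge1$, we get
\[
\int|k_2(z,w)|^2d\mu(w)\le CG(z')^2\max(R(z')^2,y(z))^{a-\nu}.
\]
Now integrate in $z$. If $\nu>d$ we use \eqref{eq:area} together with
\[
\int_0^\infty\max(R^2,y)^{a-\nu}y^{\nu-d-1}dy=CR^{2a-2d}.
\]
For all $\nu\ge d$ we find that the Hilbert--Schmidt norm satisfies
\[
\|k_2\|_{\cL^2}^2\le C\int_SG^2R^{2a-2d}\,d\zeta=Ct^{2-p}\|G\|_p^p .
\]
Therefore $s_n(k)\le Ct+Cn^{-1/2}t^{1-p/2}\|G\|_p^{p/2}$. Take $t=n^{-1/p}\|G\|_p$.
\end{proof}

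We call $G$ a \emph{majorant} of $f\in L^2(\mu)$, with exponent $\beta>2$, if \eqref{eq:maj} holds with $a=1$ and $\kappa(z,w)=|f(z)-f(w)|$. This is a variant of the pointwise gradients of Calder\'on and Haj\l asz; see \cite{HK}. If $f$ has a majorant that is finite almost everywhere, then for bounded $u$,
\begin{equation}\label{eq:kern}
[f,P]u(z)=\int(f(z)-f(w))K(z,w)u(w)\,d\mu(w)\quad\text{a.e.}
\end{equation}
For $\nu>d$ this is clear. For $\nu=d$, write $Pu(z)$ and $P(fu)(z)$ as limits along the normal at $z$. Dominated convergence applies because of (A) and the bound $\int|f(z)-f(w)|D(z,w)^{-2d}d\mu(w)\le CG(z)$.

\begin{proposition}\label{prop:bilinear}
Let $1/p+1/q=1/d$. If $f$ and $g$ have majorants $F\in L^p$ and $G\in L^q$, then
\[
\|H_g^*H_f\|_{d,\infty}\le C\|F\|_p\|G\|_q .
\]
The constant depends on $f$ and $g$ only through the exponents $\beta$.
\end{proposition}

\begin{proof}
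We may assume $F,G>0$. Put $W(z)=(G(z')/F(z'))^{1/2}$. By \eqref{eq:kern} and (A), the operators $WH_f$ and $W^{-1}H_g$ are restrictions of integral operators that satisfy the hypothesis of Lemma~\ref{lem:kernel}, with $a=1$ and with the function $C(FG)^{1/2}\in L^{2d}$. So both have $\cL^{2d,\infty}$ norm at most $C\|FG\|_d^{1/2}$. Since
\[
\langle H_fu,H_gv\rangle=\langle WH_fu,W^{-1}H_gv\rangle,
\]
the result follows from H\"older's inequalities for operators and for functions.
\end{proof}

\begin{definition}\label{def:W}
Let $d\le p\le\infty$. If $\nu=d$, put $\cW^p=W_b^{1,p}$. If $\nu>d$, let $\cW^p$ consist of the measurable functions
\[
f(z)=f_0(z')+e(z),\qquad f_0\in W_b^{1,p},
\]
such that $|e(z)|\le y(z)^{1/2}N(z')$ for some $N\in L^p(S)$, and $e=o(y^{1/2})$ as $y\to0$ along almost every normal. In the single case $p=d=2$ we require $N\in L^{2+\varepsilon}$ for some $\varepsilon>0$. In formulas on $S$ we write $f$ for $f_0$.
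\end{definition}

Every $f_0\in W_b^{1,p}$ has an extension in $\cW^p$, namely $f_0(z')$. Each $\cW^p$ contains the Lipschitz functions on $\overline\Omega$. It also contains the space $\mathcal E=C^\infty(\overline\Omega)+L_c^\infty(\Omega)$, where the subscript $c$ means compact support. For $\nu=d$ we put $\mathcal E=C^\infty(S)$.

\begin{lemma}\label{lem:approx}
{\rm(a)} Each $f\in\cW^p$ has a majorant in $L^p$, with some exponent $\beta$. If $p<\infty$, there are $f_i\in\mathcal E$ such that $f_i\to f$ in $W_b^{1,p}$ on $S$, and the functions $f-f_i$ have majorants with the same exponent $\beta$ that tend to $0$ in $L^p$.

{\rm(b)} If $\nu>d$, $p\ge d$, $p>2$ and $f_0\in W_b^{1,p}$, then $\cP f_0\in\cW^p$, with boundary function $f_0$.
\end{lemma}

\begin{proof}
(a) In the Hardy case take $e=N=0$. Let $\tilde p>2$ be the exponent of integrability required of $N$, and choose $2<\beta<\min(3,\tilde p)$. If $D(z,w)\le r$, then $w'\in\overline{B(z',r)}$ and $y(z),y(w)\le r^2$. So by (C) and \eqref{eq:area},
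\[
C\big(M_\gamma^b(\nabla_bf_0)+M^b_\beta N\big)
\]
is a majorant of $f$. Its $L^p$ norm is at most $C(\|\nabla_bf_0\|_p+\|N\|_{\tilde p})$.

For $p<\infty$ choose smooth $\varphi_i\to f_0$ in $W_b^{1,p}$. Let $e_i$ equal $e$ where $y(z)\ge1/i$ and $N(z')\le i$, and vanish elsewhere. Then $f_i(z)=\varphi_i(z')+e_i(z)$ belongs to $\mathcal E$. The essential supremum $N_i(\zeta)$ of $y^{-1/2}|e-e_i|$ on the segment $\{z:z'=\zeta\}$ is at most $N(\zeta)$, and it tends to $0$ almost everywhere. Hence $\|N_i\|_{\tilde p}\to0$, and we apply the previous bound to $f-f_i$.

(b) Put $G=M_\gamma^b(\nabla_bf_0)$. Averaging over $B(\zeta,\delta(\zeta,\eta))$ and using (C), we get
\[
|f_0(\zeta)-f_0(\eta)|\le C\delta(\zeta,\eta)(G(\zeta)+G(\eta))\le C|\zeta-\eta|^{1/2}(G(\zeta)+G(\eta)).
\]
The Poisson kernel has integral $1$ and is at most $Cy(z)(y(z)+|z'-\eta|)^{-2d}$. Split $S$ into the set $|z'-\eta|\le y(z)$ and the shells $|z'-\eta|\asymp2^jy(z)$, $j\ge1$. This gives
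\[
|\cP f_0(z)-f_0(z')|\le Cy(z)^{1/2}\sum_{j\ge0}2^{-j/2}M^eG(z'),
\]
where $M^e$ is the Euclidean maximal operator on $S$. So we may take $N=CM^eG$, and $\|N\|_p\le C\|\nabla_bf_0\|_p$.

To verify the condition $e=o(y^{1/2})$ we may assume $p<\infty$. The upper limit of $y^{-1/2}|e|$ along the normals does not change when a smooth function $\varphi$ is subtracted from $f_0$. Its $L^p$ norm is therefore at most $C\inf_\varphi\|\nabla_b(f_0-\varphi)\|_p=0$.
\end{proof}

\section{Dixmier trace formula for Toeplitz operators with Sobolev symbols}

Put $\Delta_p(X)=\limsup_n n^{1/p}s_n(X)$. By the Ky Fan inequalities,
\[
\Delta_p(X+Y)\le C(\Delta_p(X)+\Delta_p(Y)),\qquad
\Delta_r(XY)\le C\Delta_p(X)\Delta_q(Y),
\]
where $1/r=1/p+1/q$.

\begin{definition}
Let $m\ge1$ be an integer. An operator $X$ on $\Hn$ has \emph{order $-m$ and symbol} $a\in L^{d/m}(S)$ if there are $X_i\in\cT_m$ with $\Delta_{d/m}(X-X_i)\to0$ and $\sigma_m(X_i)\to a$ in $L^{d/m}$.
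\end{definition}

By (T1) and the inequalities above, this notion respects linear combinations, adjoints and products; in a product the orders add and the symbols multiply. It is also preserved when operators converge with respect to $\Delta_{d/m}$ and their symbols converge in $L^{d/m}$. For self-adjoint $X$ let $X_\pm$ be its positive and negative parts.

\begin{proposition}\label{prop:symbol}
Let $X$ have order $-m$ and symbol $a$, and put $p=d/m$. Then
\[
\lim_{n\to\infty} n\,s_n(X)^p=\int_S|a|^p\,d\tau .
\]
If $X=X^*$, then $a$ is real and $\lim n\,s_n(X_\pm)^p=\int_Sa_\pm^p\,d\tau$. If $m=d$, then $\tro X=\int_Sa\,d\tau$ for every Dixmier trace.
\end{proposition}

\begin{proof}
We use the perturbation principle of Birman and Solomyak \cite[Chapter~11]{BS}. If $\Delta_p(X-X_i)\to0$, then the upper and lower limits of $n^{1/p}s_n(X_i)$ converge to those for $X$. The same holds for the positive and negative parts of self-adjoint operators. This follows from $s_{n+l-1}(A+B)\le s_n(A)+s_l(B)$ and its analogue for positive parts, with $l$ of size $\varepsilon n$.

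For the first formula we may thus assume $X\in\cT_m$ and $a=\sigma_m(X)$. Let $b=(|a|^2+\varepsilon)^{1/(2m)}$. By (T1),
\[
X^*X+\varepsilon Y_1^{2m}-Y_b^{2m}\in\cT_{2m+1},
\]
so $\Delta_{p/2}(X^*X-Y_b^{2m})\le C\varepsilon$. By (T3), $n\,s_n(Y_b^{2m})^{p/2}\to\int(|a|^2+\varepsilon)^{p/2}d\tau$. Let $\varepsilon\to0$.

If $X=X^*$, the first formula applied to $X-X^*$ shows that $a$ is real. Replacing the $X_i$ by their real parts, we may again assume $X\in\cT_m$. For smooth $b>a_+$ we have
\[
X\equiv (Y_{b^{1/m}})^m-(Y_{(b-a)^{1/m}})^m\pmod{\cT_{m+1}},
\]
and the subtracted operator is positive. Let $N_\pm(t)$ be the number of eigenvalues of $X_\pm$ that exceed $t$. Then $\limsup_{t\to0}t^pN_+(t)\le\int b^p\,d\tau$. Letting $b\to a_+$ uniformly, and treating $-X$ in the same way, we get $\limsup t^pN_\pm(t)\le\int a_\pm^p\,d\tau$. But $t^p(N_+(t)+N_-(t))\to\int|a|^pd\tau$ by the first formula. So both limits exist and have the stated values.

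If $m=d$ and $X=X^*$, it follows that $\tro X=\tro X_+-\tro X_-=\int a\,d\tau$. For general $X$, take real and imaginary parts.
\end{proof}

\begin{lemma}\label{lem:symbol}
Let $f\in\cW^p$ and $g\in\cW^q$ with $1/p+1/q\le1/d$. Then $H_g^*H_f$ has order $-1$ and symbol $\langle\db f,\db g\rangle$.
\end{lemma}

\begin{proof}
First let $f,g\in C^\infty(\overline\Omega)$. By Taylor's formula,
\[
g(z)-g(w)=\sum_k\big((z_k-w_k)\partial_kg(w)+(\bar z_k-\bar w_k)\bar\partial_kg(w)\big)+O(D(z,w)^{3/2}).
\]
By \eqref{eq:kern} and Lemma~\ref{lem:kernel} with $a=3/2$,
\[
[g,P]-\sum_k\big([z_k,P]\,\partial_kg+[\bar z_k,P]\,\bar\partial_kg\big)\in\cL^{4d/3,\infty}.
\]
Multiply by $I-P$ on the left and by $P$ on the right. Since $H_{z_k}=0$, we obtain $\Delta_{2d}(H_g-\sum_kH_{\bar z_k}T_{\bar\partial_kg})=0$. Moreover $H_f\in\cL^{2d,\infty}$ by Lemma~\ref{lem:kernel}, and $H_{\bar z_k}^*H_f=[T_f,T_{z_k}]$ by \eqref{eq:comm}. Hence
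\[
\Delta_d\Big(H_g^*H_f-\sum_kT_{\partial_k\bar g}[T_f,T_{z_k}]\Big)=0 .
\]
By (T2) the sum is in $\cT_1$, with symbol
\[
\sum_{j,k}\partial_k\bar g\;\bar Z_jf\;Z_jz_k=\sum_j\bar Z_jf\,Z_j\bar g=\langle\db f,\db g\rangle .
\]
If $e\in L_c^\infty(\Omega)$, then $H_e$ is Hilbert--Schmidt by (A), so $\Delta_{2d}(H_e)=0$. This proves the lemma for $f,g\in\mathcal E$.

In general we may lower the exponents so that $1/p+1/q=1/d$. If $p,q<\infty$, take $f_i,g_i$ from Lemma~\ref{lem:approx}. By Proposition~\ref{prop:bilinear},
\[
H_g^*H_f-H_{g_i}^*H_{f_i}=H_{g-g_i}^*H_f+H_{g_i}^*H_{f-f_i}\to0\quad\text{in }\cL^{d,\infty},
\]
and the symbols converge in $L^d$. If $(p,q)=(d,\infty)$, we approximate only $f$. Then $H_g^*H_{f_i}\to H_g^*H_f$ in $\cL^{d,\infty}$, and the case just proved applies to $f_i,g\in\cW^{2d}$. The case $(\infty,d)$ follows by taking adjoints.
\end{proof}

\begin{theorem}\label{thm:main}
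Let $\nu\ge d\ge2$. For $j=1,\dots,m$ let $f_j\in\cW^{p_j}$ and $g_j\in\cW^{q_j}$, where $1/p_j+1/q_j\le1/d$. Then each $[T_{f_j},T_{g_j}]$ belongs to $\cL^{d,\infty}$. Put
\[
X=\prod_{j=1}^m[T_{f_j},T_{g_j}],\qquad a=\prod_{j=1}^m\{f_j,g_j\}.
\]
Then
\[
\lim_{n\to\infty}n\,s_n(X)^{d/m}=\int_S|a|^{d/m}\,d\tau .
\]
If $X$ is self-adjoint, the same formula holds for $X_\pm$ and $a_\pm$. If $m=d$, then $X\in\cL^{1,\infty}$, and for every Dixmier trace
\[
\tro\prod_{j=1}^d[T_{f_j},T_{g_j}]=\int_S\prod_{j=1}^d\{f_j,g_j\}\,d\tau .
\]
These statements remain true if any of the factors $[T_{f_j},T_{g_j}]$ are replaced by $H_{g_j}^*H_{f_j}$, and the corresponding brackets by $\langle\db f_j,\db g_j\rangle$.
\end{theorem}

\begin{proof}
By \eqref{eq:comm} and Lemma~\ref{lem:symbol}, $[T_f,T_g]$ has order $-1$ and symbol $\langle\db f,\db\bar g\rangle-\langle\db g,\db\bar f\rangle=\{f,g\}$. So $X$ has order $-m$ and symbol $a$, and Proposition~\ref{prop:symbol} applies.
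\end{proof}

The range of exponents in the theorem cannot be enlarged.

\begin{proposition}\label{prop:sharp}
Let $2\le p,q\le\infty$ and $1/p+1/q>1/d$. Then there are $f\in W_b^{1,p}$ and $g\in W_b^{1,q}$, extended as $f(z')$ and $g(z')$ if $\nu>d$, such that $[T_f,T_g]\notin\cL^{d,\infty}$.
\end{proposition}

\begin{proof}
Suppose not. Convergence of a symbol in $L^2(\mu)$ implies pointwise convergence of the forms. So the closed graph theorem and the uniform boundedness principle give $\|[T_f,T_g]\|_{d,\infty}\le C\|f\|_{W_b^{1,p}}\|g\|_{W_b^{1,q}}$. By Theorem~\ref{thm:main},
\[
\|\{f,g\}\|_d\le C\|f\|_{W_b^{1,p}}\|g\|_{W_b^{1,q}},\qquad f,g\in C^\infty(S).
\]
Fix $\zeta\in S$ and a holomorphic affine function $\ell$ with $\ell(\zeta)=0$ and $Z_1\ell(\zeta)\ne0$. Take $g=r^{-1}\ell\,\phi_{\zeta,r}$ and $f=\bar g$. For small $r$ we have $\{f,g\}\ge cr^{-2}$ on $B(\zeta,c_1r)$, so the left side is bounded below. By \eqref{eq:bump} the right side is $O(r^{2d/p+2d/q-2})$, which tends to $0$.
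\end{proof}

\section{Weyl law for Hankel operators}

\begin{theorem}\label{thm:hankel}
Let $\nu\ge d\ge2$ and $f\in L^2(\mu)$. If $\nu>d$, assume that $f$ is harmonic. Then
\[
\lim_{n\to\infty}n\,s_n(H_f)^{2d}=
\begin{cases}\displaystyle\int_S|\db f^b|^{2d}\,d\tau&\text{if }\db f^b\in L^{2d},\\[1ex]
+\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

The proof needs two lemmas. Fix an integer $m>\nu$. For a box $Q$ put
\[
E_f(Q)=\mu(Q)^{-1/2}\inf_{h\in\Hn}\|f-h\|_{L^2(Q,\mu)} .
\]

\begin{lemma}\label{lem:count}
There are constants $L\ge2$ and $C_0$ with the following property. Let $Q_j=Q(\zeta_j,r_j)$, $j=1,\dots,n$, where $r_j\le1$ and $\delta(\zeta_i,\zeta_j)\ge L(r_i+r_j)$ for $i\ne j$. Then, for every $f\in L^2(\mu)$,
\[
\min_jE_f(Q_j)\le C_0\,s_n(H_f).
\]
\end{lemma}

\begin{proof}
The boxes are disjoint. Put $u_j=\mu(Q_j)^{-1/2}(1+\psi_{\zeta_j}/r_j^2)^{-m}$. By (B), both $u_j$ and $1/u_j$ are in $H^\infty$, and
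\[
|u_j(z)|\asymp\mu(Q_j)^{-1/2}(1+D(z,\zeta_j)/r_j)^{-2m}.
\]
For $x\in\mathbb C^n$ and $R\ge0$ let
\[
u=\sum_jx_ju_j,\qquad U_R=\sum_j|x_ju_j|\,\mathbf 1_{\{D(\cdot,\zeta_j)\ge Rr_j\}} .
\]
For $\varphi\in L^2(\mu)$, a decomposition into dyadic shells gives
\[
\int_{D(\cdot,\zeta_j)\ge Rr_j}|u_j\varphi|\,d\mu\le C(1+R)^{2\nu-2m}\mu(Q_j)^{1/2}\inf_{Q_j}M\varphi .
\]
By disjointness, $\sum_j\mu(Q_j)\inf_{Q_j}(M\varphi)^2\le C\|\varphi\|^2$. Duality therefore yields
\begin{equation}\label{eq:UR}
\|U_R\|\le C(1+R)^{2\nu-2m}|x| .
\end{equation}
In particular $\|u\|\le C|x|$.

If $z\in Q_j$ and $i\ne j$, then
\[
\tfrac12Lr_i\le\tfrac12\delta(\zeta_i,\zeta_j)\le D(z,\zeta_i)\le2\delta(\zeta_i,\zeta_j).
\]
So the values of $|u_i|$ on $Q_j$ are all comparable, with constants independent of $L$, and
\[
b_j:=\mu(Q_j)^{1/2}\sup_{Q_j}|u-x_ju_j|\le C\|U_{L/2}\|_{L^2(Q_j,\mu)} .
\]
By \eqref{eq:UR}, the vector $b=(b_j)$ satisfies $|b|\le CL^{2\nu-2m}|x|$.

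Consider the seminorms $d_j(g)=\inf_{h\in\Hn}\|g-h\|_{L^2(Q_j,\mu)}$. For $v\in H^\infty$ we have $d_j(vg)\le d_j(g)\sup_{Q_j}|v|$. Taking $v=1/u_j$ gives $d_j(fu_j)\ge c_0E_f(Q_j)$, with $c_0>0$ independent of $L$. Taking $v=u-x_ju_j$ gives $d_j(f(u-x_ju_j))\le b_jE_f(Q_j)$. Hence, with $E=\min_jE_f(Q_j)$,
\[
\|H_fu\|\ge\Big(\sum_jd_j(fu)^2\Big)^{1/2}\ge E\Big(\sum_j(c_0|x_j|-b_j)_+^2\Big)^{1/2}\ge E(c_0|x|-|b|).
\]
Fix $L$ so large that $|b|\le c_0|x|/2$. Then $\|H_fu\|\ge c_0E|x|/2\ge cE\|u\|$. If $E>0$, the $u_j$ are therefore linearly independent, and $s_n(H_f)\ge cE$.
\end{proof}

Fix a smooth section $\bar Z$ of $T^{0,1}S$. For $\phi\in C^\infty(S)$ put
\[
[\phi]_r=\max_{0\le j\le m+2}r^{2j}\|\nabla^j\phi\|_\infty,\qquad[\phi]_r'=[\phi]_r+r[\bar Z\phi]_r .
\]
We write $(\cdot,\cdot)$ for the bilinear pairing of distributions with test functions on $S$.

\begin{lemma}\label{lem:test}
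Let $f$ be as in Theorem~\ref{thm:hankel} and let $F=\bar Zf^b$. There is $r_0>0$ such that, for $r\le r_0$ and smooth $\phi$ supported in $B(\zeta,r)$,
\[
|(F,\phi)|\le Cr^{2d-1}[\phi]'_r\,E_f(Q(\zeta,r)).
\]
\end{lemma}

\begin{proof}
Write $Q=Q(\zeta,r)$. For $h\in\Hn$ we have $(F,\phi)=((f-h)^b,\bar Z^t\phi)$, and the transpose $\bar Z^t$ is $-\bar Z$ plus a smooth function. So it is enough to prove
\begin{equation}\label{eq:green}
|(g^b,\phi)|\le Cr^{2d-\nu}[\phi]_r\|g\|_{L^2(Q,\mu)}
\end{equation}
for $g\in L^2(\mu)$, harmonic if $\nu>d$. For $\nu=d$ this is the Cauchy--Schwarz inequality.

Let $\nu>d$. In the coordinates $(z',y)$ near $S$ the Laplacian is $\Delta=\partial_y^2+\alpha\,\partial_y+A_y$, where $\alpha$ is smooth and $A_y$ is a smooth family of second order operators on $S$. Put
\[
w=\chi(y/r^2)\sum_{k=1}^{m+1}y^kw_k(z'),\qquad w_1=\phi .
\]
We determine $w_2,\dots,w_{m+1}$ successively, by requiring the Taylor coefficient of $y^{k-2}$ in $\Delta w$ to vanish. By induction, $w_k$ is obtained from $\phi$ by a fixed differential operator of order at most $k-1$. Thus $w$ is supported in $Q$, and $|\partial_y^m\Delta w|\le Cr^{-2-2m}[\phi]_r$. Since $\Delta w$ vanishes to order $m$ on $S$,
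\[
|\Delta w|\le Cr^{-2}(y/r^2)^m[\phi]_r .
\]
As $m>\nu$, it follows that $\rho^{d+1-\nu}\Delta w$ has $L^2(\mu)$ norm at most $Cr^{2d-\nu}[\phi]_r$. On $S$ we have $w=0$ and $\partial_yw=\phi$, so Green's formula gives
\[
(g^b,\phi)=-\int_\Omega g\,\Delta w\;\rho^{d+1-\nu}\,d\mu .
\]
This holds first for harmonic $g\in C^\infty(\overline\Omega)$, and then, by (D), for all harmonic $g\in L^2(\mu)$. Now \eqref{eq:green} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
Suppose $\db f^b\in L^{2d}$. By (E), $g_0=f^b-\Pi f^b\in W_b^{1,2d}$. Let $g=g_0$ if $\nu=d$, and $g=\cP g_0$ if $\nu>d$. Then $g\in\cW^{2d}$ by Lemma~\ref{lem:approx}, and $f-g\in\Hn$. So $H_f=H_g$ and $\db f^b=\db g_0$. The formula now follows from Theorem~\ref{thm:main} applied to $H_g^*H_g$.

It remains to prove the following. \emph{If, for some $A>0$, we have $s_n(H_f)\le An^{-1/(2d)}$ for infinitely many $n$, then $F=\bar Zf^b\in L^{2d}$.} This suffices, since finitely many sections $\bar Z$ span $T^{0,1}S$. Below, $n$ runs through these values and $t=An^{-1/(2d)}$. Note that $H_f$ is bounded. So by Lemma~\ref{lem:count} for a single box, $E_f(Q(\zeta,r))\le C_0\|H_f\|$ for all $\zeta$ and all $r\le1$.

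\smallskip
\emph{Step 1: $F\in L^2$.} Let $n$ be large, and define $k_0$ by $2^{2d(k_0-1)}<n\le2^{2dk_0}$. For $k\ge k_0$ choose a maximal $c_12^{-k}$-separated set $\{\zeta_{k,i}\}_i$ in $S$. The balls $B_{k,i}=B(\zeta_{k,i},2^{-k})$ have bounded overlap. Dividing the functions $\phi_{\zeta_{k,i},2^{-k}}$ by their sum, we obtain a partition of unity $\{\phi_{k,i}\}_i$ subordinate to these balls, with $[\phi_{k,i}]'_{2^{-k}}\le C$.

Call $i$ \emph{bad} at level $k$ if $E_f(Q(\zeta_{k,i},2^{-k}))>C_0t$, and \emph{good} otherwise. The centers at level $k$ split into a bounded number of $2L2^{-k}$-separated families. By Lemma~\ref{lem:count}, each family has fewer than $n$ bad members. Hence there are at most $Cn$ bad indices at each level. Put
\[
\chi_k=\sum_{i\text{ bad}}\phi_{k,i},\qquad\Phi_{k_0-1}=1,\qquad\Phi_k=\chi_{k_0}\chi_{k_0+1}\cdots\chi_k .
\]
We claim that $[\Phi_k]'_{2^{-k}}\le C$, uniformly in $k$ and $n$. Give $\bar Z$ the weight $w=1$, and the fields in $\nabla$ the weight $w=2$. In Leibniz' rule, a derivative of weight $w$ that falls on $\chi_l$ contributes a factor at most $C2^{lw}$. The undifferentiated factors lie in $[0,1]$. Since $\sum_{l\le k}2^{lw}\le2\cdot2^{kw}$, the claim follows.

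For $v\in C^\infty(S)$ and $k_1\ge k_0$ we have the telescoping identity
\begin{equation}\label{eq:stop}
v=\sum_{k=k_0}^{k_1}\ \sum_{i\text{ good}}\phi_{k,i}\Phi_{k-1}v+\sum_{i\text{ bad}}\phi_{k_1,i}\Phi_{k_1-1}v .
\end{equation}
By Lemma~\ref{lem:test}, the pairing of $F$ with the last sum is at most $C_vn\,2^{-k_1(2d-1)}\|H_f\|$, where $C_v$ denotes a constant depending on $v$. This tends to $0$ as $k_1\to\infty$.

Put $V=|v|+C_v2^{-k_0}$. If $C_v$ is large enough, Leibniz' rule gives $[\phi_{k,i}\Phi_{k-1}v]'_{2^{-k}}\le C\inf_{B_{k,i}}V$. So for good $i$, Lemma~\ref{lem:test} yields
\[
|(F,\phi_{k,i}\Phi_{k-1}v)|\le Ct\,2^k\int_{B_{k,i}}V\,d\zeta .
\]
Only the balls that meet the support of $\Phi_{k-1}$ contribute. Their union has measure at most $Cn2^{-2dk}$. For $k>k_0$ this is because each of them meets a bad ball of level $k-1$, and for $k=k_0$ it follows from the choice of $k_0$. By \eqref{eq:stop}, bounded overlap and the Cauchy--Schwarz inequality,
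\[
|(F,v)|\le Ct\sum_{k\ge k_0}2^k(n2^{-2dk})^{1/2}\|V\|_2\le Ct\,2^{k_0}\|V\|_2\le CA\|V\|_2 .
\]
Here we used $d\ge2$. Letting $n\to\infty$ we get $|(F,v)|\le CA\|v\|_2$. Thus $F\in L^2$.

\smallskip
\emph{Step 2: $F\in L^{2d}$.} Let $S_l=\{2^l<|F|\le2^{l+1}\}$, and let $J\subset\mathbb Z$ be finite. By the theorems of Lebesgue and Egorov, for each $l\in J$ there is a compact set $\Gamma_l\subset S_l$ with $|\Gamma_l|\ge|S_l|/2$ such that
\[
r^{-2d}\int_{B(\zeta,r)}|F(\eta)-F(\zeta)|\,d\eta\to0\quad(r\to0),\quad\text{uniformly for }\zeta\in\Gamma_l .
\]
Hence $|(F,\phi_{\zeta,r})|\ge c2^lr^{2d}$ for all $\zeta\in\Gamma_l$ and all sufficiently small $r$. By Lemma~\ref{lem:test}, for these $\zeta$ and $r$,
\[
E_f(Q(\zeta,r))\ge c_22^lr ,
\]
where $c_2>0$ does not depend on $l$ or $J$.

Put $r_l=2C_0t/(c_22^l)$. In each $\Gamma_l$ choose a maximal $2Lr_l$-separated set. It has at least $c|\Gamma_l|r_l^{-2d}$ points, and we take the boxes of radius $r_l$ at these points. The sets $\Gamma_l$, $l\in J$, are at positive distance from one another. So for large $n$ all these boxes together satisfy the separation condition of Lemma~\ref{lem:count}, and each has $E_f\ge2C_0t>C_0s_n(H_f)$. Their number is therefore less than $n$, which gives
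\[
\sum_{l\in J}2^{2dl}|S_l|\le Cn\,t^{2d}=CA^{2d}.
\]
Since $C$ does not depend on $J$, we conclude that $F\in L^{2d}$.
\end{proof}

\begin{corollary}
For $f$ as in Theorem~\ref{thm:hankel} the following are equivalent:
\begin{enumerate}
\item $\db f^b\in L^{2d}$;
\item $H_f\in\cL^{2d,\infty}$;
\item $H_f$ is bounded and $|H_f|^{2d}$ is in the Macaev class;
\item $\liminf_n n\,s_n(H_f)^{2d}<\infty$.
\end{enumerate}
In that case $\tro|H_f|^{2d}=\int_S|\db f^b|^{2d}d\tau$ for every Dixmier trace, and this number vanishes only if $f\in\Hn$.
\end{corollary}

\begin{proof}
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate. Theorem~\ref{thm:hankel} gives (4)$\Rightarrow$(1)$\Rightarrow$(2) and the value of the trace. The last assertion follows from (E).
\end{proof}

On the ball this gives the following form of the Hankel formula of \cite{EGZ}. Let $R=\sum z_j\partial_j$ and $f_r(z)=f(rz)$. Then for every $f\in\Hn$,
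\[
\lim_{n\to\infty}n\,s_n(H_{\bar f})^{2d}=\frac1{d!}\,\sup_{r<1}\int_S\Big(\sum_j|\partial_jf_r|^2-|Rf_r|^2\Big)^d\,\frac{d\zeta}{|S|}.
\]
Indeed, the expression in parentheses is the value at $r\zeta$ of $\sum_{j<k}|\bar z_j\partial_kf-\bar z_k\partial_jf|^2$. The functions $\bar z_j\partial_kf-\bar z_k\partial_jf$ are harmonic. So the supremum is finite exactly when their boundary values lie in $L^{2d}$, and it then equals the boundary integral.

We end by showing that on Bergman spaces some condition in the interior is unavoidable.

\begin{example}\label{ex}
Let $\Omega$ be the ball, $\rho=1-|z|^2$, $\nu>d$ and $f=\rho^{1/2}$. On the homogeneous polynomials of degree $k$, the operator $T_{\rho^b}$ is multiplication by
\[
\frac{\Gamma(\nu-d+b)\,\Gamma(k+\nu)}{\Gamma(\nu-d)\,\Gamma(k+\nu+b)}.
\]
So the eigenvalue of $H_f^*H_f=T_\rho-T_f^2$ on this space is asymptotic to $\lambda/k$, where
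\[
\lambda=\nu-d-\frac{\Gamma(\nu-d+\frac12)^2}{\Gamma(\nu-d)^2}.
\]
By the strict logarithmic convexity of $\Gamma$, we have $\lambda>0$. Hence $n\,s_n(H_f)^{2d}\to\lambda^d/d!>0$, although $f$ vanishes on $S$. Thus harmonicity cannot be dropped from Theorem~\ref{thm:hankel}. Likewise, the statement on Hankel products in Theorem~\ref{thm:main} fails if $o(y^{1/2})$ is replaced by $O(y^{1/2})$ in Definition~\ref{def:W}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BG} R. Beals and P. Greiner, \emph{Calculus on Heisenberg manifolds}, Ann. of Math. Studies 119, Princeton Univ. Press, 1988.

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, \emph{Spectral theory of self-adjoint operators in Hilbert space}, Reidel, 1987.

\bibitem{BMG} L. Boutet de Monvel and V. Guillemin, \emph{The spectral theory of Toeplitz operators}, Ann. of Math. Studies 99, Princeton Univ. Press, 1981.

\bibitem{BMS} L. Boutet de Monvel and J. Sj\"ostrand, \emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\H o}, Ast\'erisque 34--35 (1976), 123--164.

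\bibitem{Ch} M. Christ, \emph{Regularity properties of the $\db$ equation on weakly pseudoconvex CR manifolds of dimension 3}, J. Amer. Math. Soc. 1 (1988), 587--646.

\bibitem{CST} A. Connes, D. Sullivan and N. Teleman, \emph{Quasiconformal mappings, operators on Hilbert space, and local formulae for characteristic classes}, Topology 33 (1994), 663--681.

\bibitem{Cw} M. Cwikel, \emph{Weak type estimates for singular values and the number of bound states of Schr\"odinger operators}, Ann. of Math. 106 (1977), 93--100.

\bibitem{E} M. Engli\v s, \emph{Toeplitz operators and weighted Bergman kernels}, J. Funct. Anal. 255 (2008), 1419--1457.

\bibitem{EFI} M. Engli\v s, K. Falk and B. Iochum, \emph{Spectral triples and Toeplitz operators}, J. Noncommut. Geom. 9 (2015); arXiv:1402.3061.

\bibitem{EGZ} M. Engli\v s, K. Guo and G. Zhang, \emph{Toeplitz and Hankel operators and Dixmier traces on the unit ball of $\mathbb C^n$}, Proc. Amer. Math. Soc. 137 (2009), 3669--3678; arXiv:0707.2025.

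\bibitem{ER} M. Engli\v s and R. Rochberg, \emph{The Dixmier trace of Hankel operators on the Bergman space}, J. Funct. Anal. 257 (2009), 1445--1479.

\bibitem{EZ} M. Engli\v s and G. Zhang, \emph{Hankel operators and the Dixmier trace on strictly pseudoconvex domains}, Doc. Math. 15 (2010), 601--622.

\bibitem{FLMSZ} Z. Fan, J. Li, E. McDonald, F. Sukochev and D. Zanin, \emph{Endpoint weak Schatten class estimates and trace formula for commutators of Riesz transforms with multipliers on Heisenberg groups}, arXiv:2201.12350.

\bibitem{FX} Q. Fang and J. Xia, \emph{Schatten class membership of Hankel operators on the unit sphere}, J. Funct. Anal. 257 (2009), 3082--3134.

\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Estimates for the $\db$ complex and analysis on the Heisenberg group}, Comm. Pure Appl. Math. 27 (1974), 429--522.

\bibitem{Fo} J. E. Forn\ae ss, \emph{Embedding strictly pseudoconvex domains in convex domains}, Amer. J. Math. 98 (1976), 529--569.

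\bibitem{Fr} R. L. Frank, \emph{A characterization of $\dot W^{1,p}(\mathbb R^d)$}, Pure Appl. Funct. Anal. 9 (2024).

\bibitem{FSZ} R. L. Frank, F. Sukochev and D. Zanin, \emph{Asymptotics of singular values for quantum derivatives}, Trans. Amer. Math. Soc. 376 (2023), 2047--2088.

\bibitem{GG} H. Gimperlein and M. Goffeng, \emph{Nonclassical spectral asymptotics and Dixmier traces: from circles to contact manifolds}, Forum Math. Sigma 5 (2017); arXiv:1606.00413.

\bibitem{HK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no.~688.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{HH} J. W. Helton and R. E. Howe, \emph{Traces of commutators of integral operators}, Acta Math. 135 (1975), 271--305.

\bibitem{Hy1} T. Hyt\"onen, \emph{Schatten properties of commutators on metric spaces}, arXiv:2411.02613.

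\bibitem{Hy2} T. Hyt\"onen, \emph{Rough spectral asymptotics for commutators of general singular integrals}, arXiv:2609.30961.

\bibitem{J} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986), 503--523.

\bibitem{Ko} J. J. Kohn, \emph{The range of the tangential Cauchy--Riemann operator}, Duke Math. J. 53 (1986), 525--545.

\bibitem{Lu} D. H. Luecking, \emph{Characterizations of certain classes of Hankel operators on the Bergman spaces of the unit disk}, J. Funct. Anal. 110 (1992), 247--271.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. 155 (1985), 103--147.

\end{thebibliography}

\end{document}
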